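# On the Continuum Threshold of the Collective Mode Spectrum in FQHE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the excitations of the 1/3 Laughlin state for Haldane's $V_1$ interaction through an exact Bethe-Salpeter equation for the pair amplitude. This model was recently shown to have a gap of at least $\gamma=0.219\,V_1$. We prove that its long-wavelength continuum begins between $2\gamma$ and twice the roton gap. At any fixed distance below $2\gamma$, the number of levels of given angular momentum is bounded independently of the number of electrons. The density response there is confined to a bounded number of lines of width $O(k)$. The low-lying quasi-electron spectrum is also shown to be discrete.

## I. Introduction

The standard description of the collective mode of the Laughlin liquid is the single mode approximation of Girvin, MacDonald and Platzman [1]. It gives a gapped branch with a roton minimum. The same authors suggested that the lowest excitations at small wavevector may be pairs of rotons. The resulting continuum, and possible bound states below it, have since been studied numerically and by light scattering [2].

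Cabo and Pérez Martínez [3] solved a Bethe-Salpeter equation (BSE) for the Coulomb interaction with a two-pole ansatz for the propagator. They found a charge density wave instability over a range of their gap parameter. They also found a low-momentum frequency that diverges unless a second Landau level is included. They left the conflict with Ref. [1] open.

For the $V_1$ pseudopotential, whose exact ground state is the Laughlin state [4], stability was settled in 2026. OpenAI [5] and Scheer and Khalaf [6] proved $H^2\ge\gamma H$ on large spheres. Gao [7] raised the constant from $1/25$ to $1/5$, and his certificate allows $\gamma=0.219$ (see the account in Ref. [8]). The gap also survives weak one-body potentials [9]. These theorems exclude spectrum below $\gamma$, but they allow a continuum to start immediately above it.

Here we go above the gap. At Laughlin flux, let $E_c(L)$ be the infimum of the energies $E$ for which the number of levels of angular momentum $L$ below $E$ is unbounded as the system grows. This is the edge of the long-wavelength continuum. We prove that, for every fixed $L$,

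$$2\gamma\le E_c(L)\le 2\Delta_R ,\tag{1}$$

where $\Delta_R$ is the bottom of the density response, that is, the roton gap. In particular $E_c(L)\ge0.438\,V_1$. To our knowledge the best previous bound was $E_c(L)\ge\gamma$. Any later improvement of $\gamma$ carries over to (1).

Several tools come from earlier work. The operator in our BSE is the fermionic form of the spectator Hamiltonian of Seidel and Tang [8], whose bounds also retain part of the spectator interaction. Localization by particle loss is described in Ref. [10], and was used for this model in Refs. [9,11]. The two halves of (1) are modelled on the HVZ theorem and on the Haag-Ruelle construction [12]. The new steps are to show that two distant defects cost $2\gamma$, and that angular momentum confines the quasiholes around a single defect.

Section II sets up the BSE. Section III counts the levels below $2\gamma$, and Section IV applies the count to the density response. Section V constructs the two-roton states. Limitations are discussed in Section VI, and three auxiliary estimates are proved in the Appendix.

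## II. Bethe-Salpeter equation for the pair amplitude

We work on a sphere with $Q$ flux quanta and set $V_1=1$. The orbitals about an axis $x\in S^2$ are $u_l(x)$, $l=0,\dots,Q$, with angular momentum $Q/2-l$ along $x$. Their annihilation and number operators are $c_l(x)$ and $n_l(x)$. Phases are fixed by choosing a rotation $g_x$ that takes the north pole to $x$. A fixed axis is omitted from the notation.

Pairs of relative angular momentum one form a multiplet of spin $Q-1$. Its basis states $v_M$, $M=0,\dots,2Q-2$, are annihilated by

$$B_M=\sum_{i<j,\ i+j=M+1}\alpha_{ij}\,c_jc_i,\qquad \alpha_{ij}\propto(j-i)\binom Qi^{1/2}\binom Qj^{1/2},\qquad \sum\alpha_{ij}^2=1,$$

with $\alpha_{ij}>0$.

Give the sphere the uniform measure $dx$ of total mass $2Q-1$. Use the distance $d(x,y)=\sqrt Q\,\theta$, where $\theta$ is the angle between $x$ and $y$. If $O$ acts on the pair multiplet and is diagonal in $M$, Schur's lemma gives for its rotated copies

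$$\int dz\,O_z=(\operatorname{Tr}O)\,\mathbf 1 .\tag{2}$$

Hence, with $b_x=B_0(x)=c_1(x)c_0(x)$,

$$H=\sum_MB_M^\dagger B_M=\int dx\,b_x^\dagger b_x .$$

Two known facts are used.

* **Gap** [5–7]. For all large $Q$, $H^2\ge\gamma H$ on the whole Fock space. Equivalently $H\ge\gamma(1-P)$, where $P$ projects on $\ker H$. Necessarily $\gamma\le1$.
* **Zero modes** [4]. The kernel consists of the polynomials $\prod_{i<j}(z_i-z_j)^3\times(\text{symmetric polynomial})$ of degree at most $Q$ in each variable. At $Q=3(N-1)$ the only $N$-particle zero mode is the normalized Laughlin singlet $\Psi$.

Below, $Q$ is large, and the positive constants $C,c$ do not depend on $Q$ or $N$.

The pair amplitude of a state $\psi$ is the Fock-space valued function $\Phi_\psi(x)=b_x\psi$. It satisfies $\|\Phi_\psi\|^2=\langle\psi,H\psi\rangle$. Identifying a pair state $v$ with the function $\langle v_0(x),v\rangle$, we have $\Phi_\psi=\sum_Mv_M\otimes B_M\psi$. Since $[b_x,b_y]=0$,

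$$\Phi_{H\psi}=K\Phi_\psi,\qquad K=J+H,\qquad (J\Phi)(x)=\int dy\,[b_x,b_y^\dagger]\,\Phi(y).\tag{3}$$

Here $H$ acts on the values of $\Phi$. Eigenstates therefore obey the exact BSE $K\Phi=E\Phi$, with no ansatz for a propagator. The operator $K$ is self-adjoint, and every pair amplitude has its $K$-spectrum in $[\gamma,\infty)$.

The overlaps of $u_0,u_1$ at two points are bounded by $C(1+d^2)\cos^{Q-2}(\theta/2)\le Ce^{-cd^2}$. The kernel $[b_x,b_y^\dagger]$ is a scalar plus four terms $c^\dagger c$, and each term carries such an overlap. By the Schur test,

$$\|J\|\le C,\qquad\|[K,f]\|\le C\operatorname{Lip}(f)$$

for every scalar or matrix function $f(x)$. If two sets $I,I'$ are a distance $\delta$ apart, the inequality of Ref. [13] then gives

$$\|1_I(K)\,f\,1_{I'}(K)\|\le \frac C\delta\|[K,f]\|\le \frac{C}{\delta}\operatorname{Lip}(f).\tag{4}$$

Finally, given an axis and numbers $0\le\chi_l\le1$, define for each set $S$ of orbitals

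$$V_S=\prod_l\chi_l^{\,n_l}\prod_{l\in S}(1-\chi_l^2)^{1/2}c_l,\qquad\Lambda(O)=\sum_SV_S^\dagger OV_S .$$

One has $\sum_SV_S^\dagger V_S=1$ and $c_lV_S=(-1)^{|S|}\chi_lV_Sc_l$. Thus the loss map $\Lambda$ preserves operator inequalities and does not increase norms. In a normal-ordered, number-conserving monomial it replaces $c_l$ by $\chi_lc_l$.

## III. Spectrum below twice the gap

Let $p=3(N-1)-Q\ge0$ be the number of flux quanta removed from the Laughlin state. The neutral sector is $p=0$, and the quasi-electron sector is $p=1$.

**Theorem 1.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all large $Q$ and all $p\ge0$, the number of spin-$L$ multiplets with energy in $(0,2\gamma-\varepsilon]$ is at most*

$$C_\varepsilon\,(1+|L-pN/2|)^{C_\varepsilon}.$$

*There are none if $p>C_\varepsilon$ or $L<pN/2-C_\varepsilon$.*

For $p=0$ this gives the lower bound in (1). For $p=1$ it bounds, uniformly in $N$, the number of levels of spin $N/2+O(1)$. This is the spin of one particle of charge $e/3$ in its own Landau level.

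We first show that the gap inequality does not use the energy far from the removed pair. Put

$$H_x^>=\sum_{M\ge2l_0}B_M(x)^\dagger B_M(x).$$

**Lemma 1.** *Let $0<\eta<1$. For every sufficiently large $l_0$, and then all large $Q$,*

$$(1+2\eta)H^2\ge(\gamma-C\eta)H+\int dx\,b_x^\dagger H_x^>b_x .\tag{5}$$

*The constant $C$ does not depend on $\eta$ or $l_0$.*

*Proof.* Fix $\psi$. Write $\Phi=\Phi_\psi$ and $\mathcal E=\|\Phi\|^2+\langle\Phi,H\Phi\rangle$. For large $r$ let

$$f_z(x)=\max\{0,\,1-d(x,z)/r\},\qquad Z=\int f_z^2\,dx\asymp r^2,\qquad R=r^{3/2}.$$

Let $\Lambda_z$ be the loss map about $z$ with $\chi_l=e^{-l/R^2}$. This profile commutes with pair removal up to an exact factor:

$$B_MV_S=w_MV_SB_M,\qquad w_M=e^{-(M+1)/R^2}.$$

Let $w_z$ be the operator on the pair multiplet with these eigenvalues about $z$.

*Step 1: localization.* The vector $\Xi=V_Sw_z\Phi$ is the pair amplitude of $V_S\psi$, so its $K$-spectrum lies in $[\gamma,\infty)$. By (4), the component of $f_z\Xi$ with $K\le\gamma-\eta$ has norm at most $C\|\Xi\|/(\eta r)$. Since $K\ge-C$,

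$$\langle f_z\Xi,(K-\gamma+\eta)f_z\Xi\rangle\ge-C(\eta r)^{-2}\|\Xi\|^2 .$$

Sum over $S$ and integrate over $z$, using (2) and $\operatorname{Tr}w^2\le R^2$. The result is

$$\frac1Z\int dz\,\big\langle f_zw_z\Phi,\,(\Lambda_z(K)-\gamma+\eta)\,f_zw_z\Phi\big\rangle\ge-\frac{C}{\eta^2r}\|\Phi\|^2 .\tag{6}$$

Here $\Lambda_z$ acts on $H$ and on the kernel of $J$. We have $\|\Lambda_z(J)\|\le C$ and

$$0\le\Lambda_z(H)=\sum_Mw_M^2B_M(z)^\dagger B_M(z)\le H .$$

*Step 2: three replacements.* Each of the following changes the left side of (6) by at most $Cr^{-1/2}\mathcal E$.

(a) Drop $w_z$. In the state $v_0(x)$ the mean of $M$ about $z$ is $(Q-1)(1-\cos\theta)\le d(x,z)^2/2$. So $\|(1-w_z)v_0(x)\|^2\le Cr^2/R^2=C/r$ on the support of $f_z$. By (2),

$$\frac1Z\int dz\,\|f_z(1-w_z)\Phi\|^2\le\frac Cr\|\Phi\|^2 .$$

The same bound holds for $H^{1/2}\Phi$, because $H$ commutes with $f_z$ and $w_z$. The Cauchy-Schwarz inequality gives the claim.

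(b) Replace $\Lambda_z(J)$ by $J$. For $x$ in the support of $f_z$, the mean of $l$ about $z$ in $u_0(x)$ or $u_1(x)$ is at most $1+r^2/4$. Multiplication by $\chi_l$ therefore changes these orbitals by at most $Cr^{-1/2}$ in norm. The kernel of $J$ changes by at most $Cr^{-1/2}e^{-cd(x,y)^2}$.

(c) Replace $Z^{-1}\int dz\,f_zJf_z$ by $J$. This is allowed because

$$\frac1Z\int dz\,f_z(x)f_z(y)=1-\frac1{2Z}\int dz\,[f_z(x)-f_z(y)]^2=1+O\!\left(\frac{d(x,y)^2}{r^2}\right).$$

*Step 3: the remaining interaction is near the pair.* The operator $Z^{-1}\int dz\,f_z(x)^2w_z^2$ commutes with rotations about $x$. It is therefore diagonal in the basis $v_M(x)$, with eigenvalues $0\le h_M\le1$.

Let $M_x$ denote the index $M$ about $x$. It equals $Q-1$ minus the spin component along $x$. For $d(x,z)\le r$ this gives

$$\operatorname{Tr}(M_xw_z^2)=(Q-1)(1-\cos\theta)\operatorname{Tr}w^2+\cos\theta\operatorname{Tr}(Mw^2)\le CR^4 .$$

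Hence $h_M\le CR^4/M$.

Choose $r$ so large that the errors in Steps 1 and 2 total at most $\eta\mathcal E$. Then choose $l_0$ so large that $h_M\le\eta$ for $M\ge2l_0$. It follows that

$$\frac1Z\int dz\,f_z(x)^2\Lambda_z(H)\le H-H_x^>+\eta H .$$

Inequality (6) becomes

$$\langle\Phi,K\Phi\rangle\ge(\gamma-2\eta)\|\Phi\|^2+\int dx\,\langle\Phi(x),H_x^>\Phi(x)\rangle-2\eta\langle\Phi,H\Phi\rangle .$$

Now use $H\le K+C$ and $\langle\Phi,K\Phi\rangle=\langle\psi,H^2\psi\rangle$. This proves (5). ∎

*Proof of Theorem 1.* We apply the gap a second time, to the far region. Fix a smooth function $0\le\chi\le1$ that vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. Let $\Lambda'_x$, with operators $V'_S$, be the loss map about $x$ with $\chi_l=\chi(l/l_0)$. Only sets $S\subset\{0,\dots,2l_0-1\}$ contribute.

Appendix A shows that, for large $l_0$,

$$\Lambda'_x(H)\le(1+\eta)H_x^>+\eta .\tag{7}$$

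The gap gives $\Lambda_x'(H)\ge\gamma-\gamma\Lambda'_x(P)$. Therefore $H_x^>\ge\gamma-2\eta-\Lambda'_x(P)$. Insert this in (5) and take $\eta$ small:

$$H^2\ge\left(2\gamma-\frac\varepsilon2\right)H-Y,\qquad Y=\int dx\,b_x^\dagger\Lambda'_x(P)\,b_x\ge0 .\tag{8}$$

The integer $l_0$ depends only on $\varepsilon$.

By (8), $Y$ cannot vanish on a nonzero state with energies in $(0,2\gamma-\varepsilon]$. By rotational invariance, $Y$ vanishes on a spin-$L$ multiplet $\{\psi_m\}$ if

$$P\,V'_S\,c_1c_0\,\psi_m=0\quad\text{for all $S$ and all }-L\le m\le L,\tag{9}$$

with the axis at the north pole. These are linear conditions on the choice of multiplet. The number of multiplets in the energy window is thus at most the number of conditions.

To count them, put $t=|S|+2\le2l_0+2$. The vector in (9) is a zero mode with $N'=N-t$ particles and total degree

$$\frac{NQ}2-m-1-\sum_{l\in S}l .$$

Its symmetric factor has degree at most $q=Q-3(N'-1)=3t-p$ in each variable. The vector therefore vanishes unless $p\le3t$.

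The largest total degree of an $N'$-particle zero mode is $N'Q-\tfrac32N'(N'-1)$. The vector in (9) falls short of it by

$$D=m-\frac{pN}2+tp-\frac32t(t-1)+1+\sum_{l\in S}l .\tag{10}$$

The terms of order $N^2$ have cancelled. For $p\le3t$ we obtain $D\le m-pN/2+C_\varepsilon$.

Zero modes of deficit $D$ are labelled by partitions of $D$ into parts at most $q$. There are none for $D<0$, and at most $(D+1)^q$ otherwise. Since $m\le L$, only $0\le D\le L-pN/2+C_\varepsilon$ can occur. There are at most $2^{2l_0}$ sets $S$, and $q\le6l_0+6$. Summing over $S$ and $m$, and enlarging $C_\varepsilon$, proves the theorem. ∎

Equation (10) expresses the confinement. Moving a quasihole away from the defect raises $D$, and the total spin bounds $D$.

## IV. Density response at low momentum

From now on $p=0$. Let $\rho_{Lm}$ be the projected density multipoles, and let $k=\sqrt{2L(L+1)/Q}$ be the wavevector in inverse magnetic lengths. Let $\mu_L$ be the normalized spectral measure of $H$ in $\rho_{Lm}\Psi$. It does not depend on $m$, and it equals $\bar S(k,\omega)\,d\omega/\bar S(k)$. Let $\Sigma_2$ be the set of energies of the spin-2 levels.

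**Theorem 2.** *For large $N$, all $L\ge2$ with $k\le1/2$, and $0<\delta\le1$,*

$$\mu_L\{\omega:\operatorname{dist}(\omega,\Sigma_2)\ge\delta\}\le \frac{Ck^2}{\delta^2},\qquad \gamma\le\int\omega\,d\mu_L\le C .\tag{11}$$

*The constant $C$ does not depend on $L$ or $\delta$.*

By Theorem 1, $\Sigma_2$ has a bounded number of points below $2\gamma-\varepsilon$, so these points converge along subsequences. Let $N\to\infty$ and $k\to0$, either successively or together. By (11), every limit of $\mu_L$ is a probability measure with only finitely many atoms, and no other weight, in each interval $[0,2\gamma-\varepsilon]$.

Thus any long-wavelength weight below $2\gamma$ belongs to perfectly sharp modes.

*Proof.* The operator $\rho_{Lm}$ is the second quantization of a rank-$L$ spherical tensor $T_m$. Put

$$t_{l,m}=\langle u_l,T_mu_{l+m}\rangle,\qquad s_m=\sqrt{(m+1)(Q-m)},\qquad\beta_m=\sqrt{(L-m)(L+m+1)} .$$

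The commutators of $T_m$ with the spin raising and lowering operators give, for $m\ge0$,

$$t_{0,m+1}=-\frac{\beta_m}{s_m}\,t_{0,m},\qquad t_{1,m}=\frac{s_m}{s_0}\left(1-\frac{\beta_m^2}{s_m^2}\right)t_{0,m}.\tag{12}$$

We take the $t_{l,m}$ real. Here $t_{0,0}\ne0$, and $\beta_m/s_m\le k/\sqrt{m+1}$ for $m\le L$.

The vectors $\xi_m=c_1c_0\rho_{Lm}\Psi$ vanish for $m\le1$, because $B_0\Psi=B_1\Psi=0$. For $m\ge2$,

$$\xi_m=(t_{1,m}\,c_{m+1}c_0+t_{0,m}\,c_1c_m)\Psi .$$

The condition $B_2\Psi=0$ reads $c_1c_2\Psi=\sqrt{3(Q-2)/Q}\;c_3c_0\Psi$. Since $t_{1,2}$ and $t_{0,2}$ have the same sign,

$$\xi_2=\tau_L\,c_3c_0\Psi,\qquad|\tau_L|\ge|t_{0,2}|>0 .$$

Appendix B proves $\|c_3c_0\Psi\|\ge c$. Together with (12), this gives

$$\sum_{m\ge3}\|\xi_m\|^2\le Ck^2\|\xi_2\|^2 .\tag{13}$$

Collect the pair amplitudes of the $2L+1$ states $\rho_{Lm}\Psi$ into one vector $\Phi_L$. Let $U$ be the rotation operator on Fock space. Since $\Psi$ is a singlet,

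$$\Phi_L(x)=\sum_{m\ge2}F_{Lm}(g_x)\otimes U(g_x)\xi_m .$$

The $F_{Lm}(g)\in\mathbb C^{2L+1}$ are the orthonormal rows of the spin-$L$ rotation matrix of $g^{-1}$.

The matrix $G(x)=F_{L2}(g_x)F_{22}(g_x)^\dagger$ does not depend on the choice of $g_x$. It changes by at most $CL$ per radian, so $\operatorname{Lip}(G)\le Ck$. The $m=2$ term of $\Phi_L$ equals $(\tau_L/\tau_2)\,G\Phi_2$, and $\|G\Phi_2\|=\|\Phi_2\|$.

The $K$-spectrum of $\Phi_2$ lies in $\Sigma_2$. For the set $I$ in (11), equations (3), (4) and (13) therefore give

$$\frac{\int_I\omega\,d\mu_L}{\int\omega\,d\mu_L}=\frac{\|1_I(K)\Phi_L\|^2}{\|\Phi_L\|^2}\le \frac{Ck^2}{\delta^2}.\tag{14}$$

Each $\xi_m$ is obtained from $\Psi$ by removing particles, so it is a zero mode. Hence

$$\int\omega\,d\mu_L\le\frac{\int\omega^2d\mu_L}{\int\omega\,d\mu_L}=\frac{\langle\Phi_L,J\Phi_L\rangle}{\|\Phi_L\|^2}\le C .$$

Finally, $\mu_L$ is supported in $[\gamma,\infty)$. With (14), this proves (11). ∎

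## V. The two-roton continuum

The local density $n_0(x)$ contains all wavevectors. We define the roton gap as the bottom of its response:

$$\Delta_R=\inf\Big\{E:\ \limsup_{N\to\infty}\|1_{(0,E]}(H)\,n_0\Psi\|>0\Big\}.$$

It is at least $\gamma$. It is finite because the variance of $n_0$ tends to $2/9$, while $\langle n_0\Psi,Hn_0\Psi\rangle=\int dy\,\|[b_y,n_0]\Psi\|^2\le C$.

**Theorem 3.** *For every fixed $L$ and every $E>\Delta_R$, the number of spin-$L$ multiplets with energy in $(0,2E)$ is unbounded as $N\to\infty$.*

*Proof.* Choose $E'\in(\Delta_R,E)$ and a smooth function $\kappa$, compactly supported in $(0,E)$, that equals one on $[\gamma,E']$. Write $\kappa(\omega)=\int\hat\kappa(t)e^{i\omega t}dt$ and define

$$A_x=\int dt\,\hat\kappa(t)\,e^{iHt}n_0(x)e^{-iHt}.$$

This operator raises the energy by an amount in the support of $\kappa$. So $A_x^\dagger\Psi=0$, and $A_xA_y\Psi$ has energies in $(0,2E)$. We restrict to a subsequence of sizes on which $\|A_x\Psi\|\ge c$.

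Let $\mathcal C$ be the positive, rotation-invariant operator with kernel $\langle A_x\Psi,A_{x'}\Psi\rangle$. Appendix C shows that this kernel decays faster than any power of $d(x,x')$. It also shows that, for symmetric functions $F(x,y)$ supported where $\theta\ge\pi/3$, the states $\varphi_F=\iint F(x,y)A_xA_y\Psi\,dx\,dy$ obey

$$\|\varphi_F\|^2=2\langle F,(\mathcal C\otimes\mathcal C)F\rangle+O(Q^{-\infty})\|F\|^2 .\tag{15}$$

We have $\|A_x-A_{x'}\|\le Cd(x,x')$. Testing $\mathcal C$ on the indicator of a small ball of fixed radius therefore gives $\|\mathcal C\|\ge c$. So $\mathcal C$ has an eigenvalue $\lambda\ge c$ on the spherical harmonics of some degree $j$, which may depend on $Q$. The Legendre function $\mathsf P_j(x\cdot y)$ is then an eigenfunction of $\mathcal C\otimes\mathcal C$ with eigenvalue $\lambda^2$.

Take any fixed number of nonzero smooth functions $\zeta_a(\theta)$ with disjoint supports in $(\pi/3,2\pi/3)$. Put

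$$F_a(x,y)=\big[(x_1+ix_2)^L+(y_1+iy_2)^L\big]\,\zeta_a(\theta)\,\mathsf P_j(\cos\theta).$$

These are mutually orthogonal, symmetric, highest-weight functions of spin $L$.

At fixed $\theta$, the mean square of the bracket is proportional to $1+\mathsf P_L(\cos\theta)>0$. By the Laplace asymptotics of Legendre polynomials, $\mathsf P_j$ has a fraction of its norm in each fixed interval that is bounded below uniformly in $j$. Hence $\|F_a\|\ge c_a\|\mathsf P_j\|$.

The factor multiplying $\mathsf P_j$ has Lipschitz constant $O(Q^{-1/2})$ in the distance $d$. By the Schur test,

$$\|(\mathcal C\otimes\mathcal C-\lambda^2)F_a\|=O(Q^{-1/2})\|F_a\| .$$

By (15), the states $\varphi_{F_a}$ are linearly independent for large $Q$. They are highest-weight vectors of spin $L$ with energies in $(0,2E)$, and their number was arbitrary. ∎

Theorems 1 and 3 together give (1).

## VI. Comments

The absence of a charge density wave instability for the $V_1$ model is due to Refs. [5–7]. We have added information about the spectrum above that gap. The long-wavelength continuum exists, starts no later than twice the roton gap, and starts no earlier than twice the Fock-space gap. Below $2\gamma$, a low-momentum collective mode can only be a sharp line. The only computer-assisted ingredient is the cited gap inequality.

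The results have three limitations. First, they concern the $V_1$ interaction, and do not decide the Coulomb problem of Ref. [3]. Second, we do not determine whether a spin-2 level actually lies below $2\gamma$. If none does, the long-wavelength density response has a gap of at least $2\gamma$. Third, at a fixed nonzero wavevector $L$ grows like $\sqrt N$, and Theorem 1 gives only a polynomial bound on the number of levels. Proving that the roton is an isolated branch would require control of distant quasiholes, which angular momentum no longer confines there.

## APPENDIX

### A. Proof of (7)

Put $s=M+1$ and $y=j-i$. Then

$$\alpha_{ij}^2=\frac{2y^2\pi(i)}{\sigma^2},\qquad\pi(i)=\frac{\binom Qi\binom Q{s-i}}{\binom{2Q}s},\qquad\sigma^2=\frac{s(2Q-s)}{2Q-1}.$$

Always $\sigma^2\ge1$, and $\sigma^2\ge s/2$ for $s\le Q$. By Hoeffding's inequality [14], the hypergeometric law $\pi$ gives the event $|s-2i|\ge y$ probability at most $2e^{-y^2/2s}$.

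For $s\le Q$ it follows that $\sum\alpha_{ij}^2\,y^4(1+y^2/s)\le Cs^2$. Since $\sum_y(1+y^2/s)^{-1}\le C\sqrt s$, the Cauchy-Schwarz inequality gives

$$\sum\alpha_{ij}\,y^2\le Cs^{5/4}.$$

We have $\Lambda'(H)=\sum_MB_M'^\dagger B_M'$, where

$$B'_M=\sum\alpha_{ij}\chi_i\chi_jc_jc_i=\chi(s/2l_0)^2B_M+\Gamma_M .$$

The remainder $\Gamma_M$ is estimated in three ranges.

* For $s\le2l_0$, both terms on the right vanish.
* For $2l_0<s\le8l_0$, the product $\chi_i\chi_j$ is an even function of $y$ with second derivative $O(l_0^{-2})$. Hence $\|\Gamma_M\|\le Cl_0^{-2}s^{5/4}\le Cl_0^{-3/4}$.
* For $s>8l_0$, only terms with $i<2l_0$ contribute. They have $y>s/2$, so $\|\Gamma_M\|\le Cs^2e^{-s/16}$.

Thus $\sum_M\|\Gamma_M\|^2\le Cl_0^{-1/2}$, and

$$\Lambda'(H)\le(1+\eta)H^>+C(1+\eta^{-1})\,l_0^{-1/2}.$$

This is (7) for large $l_0$.

### B. Lower bound on $\|c_3c_0\Psi\|$

Since $\Psi$ is a singlet, its two-particle density matrix is a constant $a_m$ on the multiplet of relative angular momentum $m$, and $a_1=0$. Consequently $\langle n_in_j\rangle$ is an average of the $a_m$ over odd $m\le i+j$.

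As $Q\to\infty$, the weights in this average tend to the squared overlaps of the orbital pair $(i,j)$ with the normalized planar states $(z_1-z_2)^m(z_1+z_2)^{i+j-m}$. Also $\langle n_l\rangle=N/(Q+1)\to1/3$.

Suppose $\langle n_0n_3\rangle\to0$ along a subsequence. The limiting weight of $m=3$ in this average is $1/4$, so $a_3\to0$. Then $\langle n_in_j\rangle\to0$ whenever $i\ne j$ and $i+j\le4$.

For $O=n_0+n_1+n_2$, both $\langle O\rangle$ and $\langle O^2\rangle$ therefore tend to one, so $(O-1)\Psi\to0$. It follows that

$$\langle n_2n_3\rangle=\langle On_3\rangle+o(1)\to\tfrac13,$$

and hence $\liminf a_5\ge1/3$.

On the other hand, $[B_6,O]=B_6-\alpha_{34}c_4c_3$ and $B_6\Psi=0$. Thus

$$\alpha_{34}\,c_4c_3\Psi=-B_6(O-1)\Psi\to0 .$$

Since $\alpha_{34}$ has a nonzero limit, $\langle n_3n_4\rangle\to0$. The coefficient of $z_1^4z_2^3$ in $(z_1-z_2)^5(z_1+z_2)^2$ is $5\ne0$. This forces $a_5\to0$, a contradiction.

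### C. Locality and proof of (15)

We follow the Lieb-Robinson and clustering arguments of Ref. [15]. Write $O^t=e^{iHt}Oe^{-iHt}$, and set

$$\phi(y,t)=\max_{i=0,1}\|[c_i(y)^t,n_0(x)]\| .$$

The commutator $[H,c_i(y)]$ is an integral over $y'$ of products of three fields at $y'$, with coefficients bounded by $Ce^{-cd(y,y')^2}$. Hence, for $t\ge0$,

$$\phi(y,t)\le Ce^{-cd(x,y)^2}+C\int_0^{t}ds\int dy'\,e^{-cd(y,y')^2}\phi(y',s),$$

and similarly for $t<0$. Gronwall's inequality gives $\phi(y,t)\le Ce^{C|t|-d(x,y)}$.

Since $\hat\kappa$ is a Schwartz function, for every $\nu$

$$\|[(A_x^\#)^t,A_y^\#]\|\le C_\nu(1+|t|)^\nu(1+d(x,y))^{-\nu},\tag{16}$$

where $A^\#$ is $A$ or $A^\dagger$. Because $A_x^\dagger\Psi=0$, the kernel of $\mathcal C$ equals $\langle[A_x^\dagger,A_{x'}]\rangle$. It therefore has the stated decay.

Now let $(x,y)$ and $(x',y')$ each subtend an angle at least $\pi/3$. By the triangle inequality, after exchanging $x'$ and $y'$ if necessary, both $x,x'$ are at angle at least $\pi/12$ from both $y,y'$. By (16), this exchange costs $O(Q^{-\infty})$. Put $X=A_x^\dagger A_{x'}$ and $X'=A_y^\dagger A_{y'}$. Again by (16),

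$$\langle A_xA_y\Psi,A_{x'}A_{y'}\Psi\rangle=\langle XX'\rangle+O(Q^{-\infty}).$$

Choose a smooth function $\kappa_1$, compactly supported in $(0,\infty)$, that equals one on $[\gamma,E]$. The state $X'\Psi$ has energies at most $E$, and $\Psi$ is the only zero mode with $N$ particles. Therefore

$$\langle XX'\rangle-\langle X\rangle\langle X'\rangle=\langle X\kappa_1(H)X'\rangle=\int dt\,\hat\kappa_1(t)\,\langle[X,X'^{\,t}]\rangle=O(Q^{-\infty}).$$

In this configuration the exchanged product $\mathcal C(x,y')\,\mathcal C(y,x')$ is also $O(Q^{-\infty})$. In every case, then,

$$\langle A_xA_y\Psi,A_{x'}A_{y'}\Psi\rangle=\mathcal C(x,x')\,\mathcal C(y,y')+\mathcal C(x,y')\,\mathcal C(y,x')+O(Q^{-\infty}).$$

The total measure is polynomial in $Q$, so integration gives (15).
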